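# Self-Consistent Tridiagonal Random Matrices, Layered Magnets and Their Critical Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ferromagnet made of random planar layers, in the limit of infinitely many spin components. The same equations describe a disordered quantum chain with Ohmic damping. They have been predicted to share the critical exponents of the random transverse-field Ising chain, including the magnetization exponent $(3-\sqrt5)/2$. We prove that this prediction is false.

For continuum layers we find the critical point and the exponents of all positive moments of the magnetization. They come from a confluent Heun equation, and the exponent of the mean lies between $0.72$ and $0.75$. The predicted logarithmic scaling of the low spectrum does hold. For lattice layers we show that the exponent is at least $1/2$.

The proofs sort the closed paths of a tridiagonal matrix by their highest level. This uncovers an ordinary random walk inside the nonlinear equations.

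## 1. Introduction

Disorder which is constant along lines or planes can change a phase transition completely. The standard example is the layered Ising model of McCoy and Wu [11], or its quantum version, the random transverse-field Ising chain. In Fisher's renormalization group analysis [4], energies $z$ and lengths $x$ are related by $\log(1/z)\approx x^{1/2}$. At distance $\delta$ from the critical point the mean magnetization is of order $\delta^{(3-\sqrt5)/2}$. The number $(3-\sqrt5)/2\approx0.382$ is a persistence exponent of Brownian motion, computed in [10] and established in [1].

Hoyos, Kotabage and Vojta [5, 18] predicted the same exponents for a quite different system, a chain with continuous symmetry and Ohmic damping. It models the superconductor–metal transition in a wire. Mohan, Narayanan and Vojta [12] made the corresponding prediction for three-dimensional magnets with random layers. These calculations are carried out for infinitely many spin components, and they were followed by numerical studies [2, 6]. To our knowledge, no part of the prediction has been proved or disproved.

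With infinitely many components the spins become a Gaussian field, with one Lagrange multiplier per layer (compare [7]). We take the resulting equations as the definition of the model. Given numbers $J_i>0$ and $g_i$, $i\in\mathbb Z$, one looks for a bounded matrix

$$
M=\begin{bmatrix}\ddots&\ddots&&\\ \ddots&r_0&-J_0&\\ &-J_0&r_1&\ddots\\ &&\ddots&\ddots\end{bmatrix}\tag{1.1}
$$

and magnetizations $m_i\ge0$ such that

$$
M\ge0,\qquad Mm=0,\qquad m_i^2+\Phi(M)_{ii}=g_i .\tag{1.2}
$$

For *lattice layers*,

$$
\Phi(x)=\int_0^\infty\frac{\varrho(z)\,dz}{x+z},\qquad \varrho(z)=1+O(z)\ \text{ as }z\to0,\tag{1.3}
$$

where $\varrho\ge0$ is integrable and has compact support. On $\mathbb Z^3$ at inverse temperature $\beta$, with couplings $J_i^\parallel$ inside the layers and $J_i^\perp$ between them, one has $g_i=4\pi\beta J_i^\parallel$ and $J_i=J_i^\perp(J_i^\parallel J_{i+1}^\parallel)^{-1/2}$. Then $\varrho/4\pi$ is the density of states of the Laplacian on $\mathbb Z^2$, and the mean spin is $m_i/\sqrt{g_i}$. For the damped chain, $\varrho$ is a frequency cutoff.

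Removing the cutoff, which is the same as making the layers weakly coupled, gives *continuum layers*:

$$
\Phi(x)=-\log x,\qquad \varrho\equiv1.\tag{1.4}
$$

Here a divergent constant has been absorbed in $g_i$, and a change of temperature adds a constant to all the $g_i$.

A small example shows where the comparison with the Ising chain breaks down. In the case (1.4), put

$$
s_i(\Gamma)=m_i^2+\int_0^{e^{-\Gamma}}(M+z)^{-1}_{ii}\,dz .\tag{1.5}
$$

This is the squared magnetization of layer $i$ seen at energy $e^{-\Gamma}$. A single layer has $r=e^{-g}$, so $s(\Gamma)=\log(1+e^{g-\Gamma})\approx(g-\Gamma)_+$. For two equal layers with $J\gg e^{-g}$ and $J\gg e^{-\Gamma}$, one finds

$$
s_1(\Gamma)+s_2(\Gamma)\approx(2g+\log 2J-\Gamma)_+ .
$$

Thus a cluster of layers loses its content $\sum s_i$ at unit speed, whereas the moment of an Ising cluster stays fixed between mergers. The example also suggests that the content is $X(\Gamma)-\Gamma$, where $X(\Gamma)$ is the height of a rising stretch of the walk

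$$
W_0=0,\qquad W_{k+1}-W_k=g_k+\log J_k .\tag{1.6}
$$

If the layers share the loss proportionally, we should have

$$
-\frac{d}{d\Gamma}\log s_0(\Gamma)\approx\frac1{X(\Gamma)-\Gamma}.\tag{1.7}
$$

The obstacle to proving this is that every $r_i$ depends on the whole environment. We get around it with an idea from Popescu's work on tridiagonal random matrices [14]. There a trace is expanded in closed paths, and the paths are grouped by their highest level. The constraint in (1.2) groups the same paths by their starting level. The two groupings differ by a discrete gradient, which we keep and estimate. This needs no independence of the entries of $M$, and it expresses $W$ through the resolvent of $M$ at every energy.

Section 2 contains this identity and Theorem 1, which locates the critical point exactly. In Section 3 we prove a deterministic form of (1.7). The main result is Theorem 2 in Section 4, which gives the exponents for continuum layers with bounded i.i.d. disorder of any strength. Section 5 treats lattice layers and says what remains open.

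## 2. Location of the Critical Point

Throughout, $K^{-1}\le J_i\le K$. The letters $c,C$ denote positive constants which may change from line to line.

The first two lemmas hold for any bounded $M\ge0$ of the form (1.1). For $z>0$ let $G=G(z)=(M+z)^{-1}$. Give a nearest-neighbour path in $\mathbb Z$ a factor $J_i$ for each step between $i$ and $i+1$, and a factor $(r_i+z)^{-1}$ for each visit to $i$. By the Neumann series, $G_{ij}$ is the total weight of the paths from $i$ to $j$.

Let $\ell_k^-$ and $\ell_k^+$ be the weights of the paths from $k$ to $k$ which stay in $(-\infty,k]$ and in $[k,\infty)$, respectively. Set

$$
f_k^-=\sum_{i<k}\frac{G_{ik}^2}{G_{kk}},\qquad f_k^+=\sum_{i>k}\frac{G_{ik}^2}{G_{kk}},\qquad Q_k^\pm(z)=\int_z^\infty f_k^\pm(z')\,dz',
$$

$$
Y_k=Q_k^--\tfrac12\log G_{kk},\qquad d_k=-\tfrac12\log(J_k^2\ell_k^-\ell_{k+1}^+).
$$

**Lemma 1.** *For all $k$ and all $z>0$,*

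$$
Q_k^-+Q_k^+=\log G_{kk}+[\log(M+z)]_{kk},\tag{2.1}
$$

$$
\log J_k-[\log(M+z)]_{kk}=\log(J_k\ell_k^-)+Q_{k+1}^--Q_k^-=-d_k+Y_{k+1}-Y_k.\tag{2.2}
$$

*Proof.* We have $f_k^-+f_k^++G_{kk}=(G^2)_{kk}/G_{kk}=-\partial_z\log G_{kk}$. Integrating from $z$ to $\infty$ gives (2.1).

Cutting at the first and last visits to $k$ shows that the closed paths which start at $i$ and visit $k$ have weight $G_{ik}^2/G_{kk}$. So $f_k^-$ is the weight of the closed paths which start below $k$ and reach $k$. The same computation on $(-\infty,k]$ shows that the closed paths with highest level $k$ have weight $-\partial_z\log\ell_k^-$.

Now consider the closed paths with starting level at most $k$ and highest level at least $k$. Sorting them first by starting level and then by highest level gives

$$
G_{kk}+f_k^-=-\partial_z\log\ell_k^-+f_{k+1}^-.
$$

Integration yields the first equality in (2.2). The second follows from $\ell_k^-G_{k+1,k+1}=G_{k,k+1}/J_k=\ell_{k+1}^+G_{kk}$. ∎

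To estimate these terms we use the electrical network of a positive solution $u$ of $Mu=0$. Such a solution exists. Indeed, $\psi_0=1$ and $\psi_k/\psi_{k+1}=J_k\ell_k^-$ define a positive solution of $(M+z)\psi=0$. The equation bounds the ratios of neighbouring values, so we may let $z\to0$ along a subsequence. Put

$$
c_k=J_ku_ku_{k+1},\qquad \rho(j,k)=\rho(k,j)=\sum_{j\le i<k}\frac1{c_i}\quad(j\le k),
$$

$$
L_k^-=u_k^2/\ell_k^--c_k,\qquad L_k^+=u_k^2/\ell_k^+-c_{k-1}.
$$

**Lemma 2.** *The $L_k^\pm$ are positive. The following relations hold, as do their mirror images:*

$$
L_k^-=zu_k^2+\big(1/c_{k-1}+1/L_{k-1}^-\big)^{-1},\tag{2.3}
$$

$$
2d_k=\log\Big(1+\frac{L_k^-}{c_k}\Big)+\log\Big(1+\frac{L_{k+1}^+}{c_k}\Big),\qquad \frac{u_k^2}{G_{kk}}=L_k^-+L_k^+-zu_k^2,\tag{2.4}
$$

$$
L_k^-\le c_x+z\sum_{x<i\le k}u_i^2,\qquad \frac1{L_k^+}\le\rho(k,y)+\frac1{zu_y^2}\qquad(x<k\le y),\tag{2.5}
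$$

$$
zf_k^-\le\min(1,L_k^-/L_k^+),\tag{2.6}
$$

$$
0\le \frac{G_{jj}}{u_j^2}-\frac{G_{jk}}{u_ju_k}\le\rho(j,k).\tag{2.7}
$$

*Proof.* Insert $r_ku_k^2=c_{k-1}+c_k$ into the Schur complement formulas

$$
1/\ell_k^-=r_k+z-J_{k-1}^2\ell_{k-1}^-,\qquad 1/G_{kk}=1/\ell_k^-+1/\ell_k^+-r_k-z .
$$

Together with the definition of $d_k$, this gives (2.3) and (2.4). If $M$ is truncated at a distant site, the recursion (2.3) starts from a positive value. Hence $L_k^\pm\ge zu_k^2$ in the limit. Iterating (2.3) and its mirror image gives (2.5).

For $i\le k$, the ratio $G_{ik}/G_{kk}$ is unchanged when $M$ is restricted to $(-\infty,k]$. Therefore

$$
G_{kk}+f_k^-=G_{kk}\,\partial_z(1/\ell_k^-)=G_{kk}\,\partial_zL_k^-/u_k^2 .
$$

The function $1/\ell_k^-$ is concave in $z$, being the minimum of $\langle v,(M+z)v\rangle$ over $v$ supported in $(-\infty,k]$ with $v_k=1$. So $z\partial_zL_k^-\le L_k^-$. Since $u_k^2/G_{kk}\ge\max(L_k^-,L_k^+)$, we get (2.6).

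Finally, let $v_k=G_{jk}/(u_ju_k)$. For $k\ge j$ we have $v_{k+1}/v_k=c_k/(c_k+L_{k+1}^+)\le1$, and similarly on the left. Thus the currents $c_k(v_k-v_{k+1})$ flow away from $j$. The net current out of $k$ is $\mathbf 1_{k=j}-zu_k^2v_k$, so no current exceeds $1$ in size. This proves (2.7). ∎

Now let $(J_i,g_i)$ be stationary and ergodic, with $|g_i|\le K$. For lattice layers assume also that $g_i\ge K^{-1}$. A random solution of (1.2) is *stationary* if the sequence $(J_i,g_i,r_i,m_i)$ is stationary. On jointly stationary, uniformly bounded random matrices, $\operatorname{tr}A=\mathbb EA_{00}$ is a trace.

**Proposition 1.** *For both (1.3) and (1.4), the equations (1.2) have a unique stationary solution. It is a function of the environment, and $r_i,m_i\le C$. If $M'$ is the solution for $(J,g')$, where $(J,g,g')$ is stationary, then $D=M-M'$ satisfies*

$$
\operatorname{tr}D^2+\int_0^\infty\varrho(z)\operatorname{tr}(DGDG')\,dz\le C\,\mathbb E(g_0-g_0')^2.\tag{2.8}
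$$

*Proof.* **Bounds.** For any solution, on $\mathbb Z$ or on an interval, let $P(z)=mm^T+\int_0^z\varrho\, G$. This kernel is positive semidefinite, has nonnegative entries, and satisfies $|(MP(z))_{ij}|\le\int_0^z\varrho$. For lattice layers $P_{ii}(\infty)=g_i$, so $m_i^2\le g_i$ and

$$
r_ig_i\le\int_0^\infty\varrho+2K\sup_j g_j.\tag{2.9}
$$

For continuum layers let $\bar r=\sup r_i$. Jensen's inequality gives

$$
P_{ii}(1)=g_i+[\log(M+1)]_{ii}\le K+\log(1+\bar r),
$$

and hence $r_iP_{ii}(1)\le C+C\log(1+\bar r)$. Integrating $(r_i+z)G_{ii}\le1+2K/z$, divided by $r_i+z$, over $z\ge1$ gives

$$
\log(1+r_i)\le2K+[\log(M+1)]_{ii}\le 3K+\frac{C+C\log(1+\bar r)}{r_i}.
$$

Letting $r_i$ approach $\bar r$ shows that $\bar r\le C$. Then $m_i^2\le P_{ii}(1)\le C$.

**Existence.** On a finite interval, maximize $\operatorname{Tr}\Psi(M)-\sum g_ir_i$ over the $r$ with $M\ge0$, where $\Psi'=\Phi$. The maximum is attained because $\Phi(\infty)<\min g_i$. It is attained at some $M>0$ because $\Phi(0+)=\infty$. So the maximizer solves (1.2) with $m=0$.

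Place the origin uniformly in an interval of length $n$. Take a subsequential limit in law of $(J,g,r^{(n)},P^{(n)}(1))$, realized almost surely. The limit is stationary. It satisfies $P_{ii}+\Phi(M)_{ii}=g_i$, where $P=\lim_{z\to0}\lim_nP^{(n)}(z)$.

The nonzero columns of $P$ are bounded positive solutions of $Mu=0$. Two such solutions $u,v$ are proportional. Otherwise, by constancy of the Wronskian, the increments of $v/u$ would have one sign and be bounded away from zero, and $v$ would change sign. Hence $P=mm^T$ with $Mm=0$.

**Uniqueness.** Couple two stationary solutions so that they are conditionally independent given the environment. Since $G-G'=-GDG'$,

$$
\mathbb E[D_{00}(g_0-g_0')]=\mathbb E\big[D_{00}(P_{00}(\epsilon)-P'_{00}(\epsilon))\big]-\int_\epsilon^\infty\varrho\operatorname{tr}(DGDG')\,dz.
$$

We have $\mathbb E(M'P(\epsilon))_{00}\ge0$. Indeed, it is the limit of $n^{-1}$ times the expected trace of a product of two positive semidefinite $n\times n$ blocks. Likewise $\mathbb E(MP'(\epsilon))_{00}\ge0$. So the first term on the right is at most $2\int_0^\epsilon\varrho$.

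Let $\epsilon\to0$, and use $\operatorname{tr}(DGDG')\ge(C+z)^{-2}\operatorname{tr}D^2$ and the Cauchy–Schwarz inequality. This gives (2.8). For $g=g'$ it shows that conditionally independent solutions coincide, which proves the remaining claims. ∎

The $d_k$ are nonnegative and decrease as $z\downarrow0$. Let $\gamma=\lim_{z\downarrow0}\mathbb Ed_0(z)$. This is the Lyapunov exponent of $M$ at energy zero.

**Theorem 1.** *For continuum layers, put $\delta=\mathbb E(g_0+\log J_0)$. Then*

$$
\mathbb Em_0^2=\max(\delta,0),\qquad\gamma=\max(-\delta,0).
$$

*For lattice layers the same holds with $\delta=\mathbb E(g_0+\log J_0)-\operatorname{tr}h(M)$, where $h=\Phi+\log$.*

*Proof.* For fixed $z$, the sequence $Y_k$ is stationary, and it is bounded by (2.1). Taking expectations in (2.2) and letting $z\to0$ gives $\mathbb E(\log M)_{00}=\mathbb E\log J_0+\gamma$. This is the formula of Thouless [17]. With (1.2) it yields $\mathbb Em_0^2-\gamma=\delta$.

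By ergodicity, either $m=0$ almost surely or $m>0$ almost surely. It remains to show that $\gamma=0$ in the second case. Take $u=m$, so that the $c_i$ are bounded. Letting $z\to0$ in (2.3) gives $1/L_k^-(0+)\ge\sum_{i<k}1/c_i=\infty$, and likewise $L_k^+(0+)=0$. By (2.4) and monotone convergence, $\gamma=0$. ∎

## 3. Clusters and Slopes of the Walk

This section is deterministic. We fix a solution of (1.2) for continuum layers with $|g_i|\le K$. All constants depend only on $K$.

Write $z=e^{-\Gamma}$ with $\Gamma\ge0$. Let $s_i$ and $W$ be as in (1.5) and (1.6), and put

$$
w_i(\Gamma)=-s_i'(\Gamma)=zG_{ii}(z).
$$

Both $s_i$ and $w_i$ decrease in $\Gamma$. Moreover $w_i\le s_i\le C$ and $s_i=g_i+[\log(M+z)]_{ii}$.

Normalize $u_0=1$, and take $u$ proportional to $m$ if $m\ne0$. The sequence $V_k=\log u_k^2$ has bounded increments, and $c_k$ is comparable to $e^{V_k}$. For $j\le k$, Lemma 1 gives

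$$
W_k-W_j=\sum_{j\le i<k}(s_i-d_i)+Y_k-Y_j,\qquad |Y_k|\le\tfrac12\log G_{kk}+C\le\tfrac12\Gamma+C.\tag{3.1}
$$

Positivity of $L^\pm$ means that $J_i\ell_i^-\le u_i/u_{i+1}$ and $J_i\ell_{i+1}^+\le u_{i+1}/u_i$. So the first equality in (2.2) and its mirror image give

$$
W_k-W_j\le C+\sum_{j\le i<k}s_i+\min\Big\{Q_k^--\frac{V_k-V_j}2,\ Q_j^++\frac{V_k-V_j}2\Big\}.\tag{3.2}
$$

Using (2.7) for both $(j,k)$ and $(k,j)$, and integrating in $z$, we also get

$$
|s_j/u_j^2-s_k/u_k^2|\le z\rho(j,k).\tag{3.3}
$$

From now on $N$ is a sufficiently large integer and

$$
\lambda=\log N,\qquad \lambda^5\le\Gamma\le N,\qquad \mathcal E=\lambda^2\sqrt\Gamma .
$$

Note that $\mathcal E/\Gamma\le\lambda^{-1/2}$. To use (3.2), we need a site near the top of a rise of $V$ where $Q^-$ is small.

**Lemma 3.** *Suppose that $0<y-x\le N$, that $V_x\le V_i\le V_y$ on $[x,y]$, and that $h=V_y-V_x\le\Gamma$. Then some $k\in[x,y]$ satisfies*

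$$
V_k\ge V_y-C\mathcal E,\qquad Q_k^-(e^{-\Gamma})\le\Gamma-h+C\mathcal E.
$$

*Proof.* Let $n=\lceil\sqrt\Gamma\rceil$ and $\Lambda=4\lambda$. Starting from $[x_0,y_0]=[x,y]$, we construct nested intervals $[x_l,y_l]$ on which $V$ is smallest at $x_l$ and largest at $y_l$. Put $h_l=V_{y_l}-V_{x_l}$, and stop when $h_l\le(2n+1)\Lambda$.

If we have not stopped, then for $0\le j\le2n+1$ let $t_j$ be the first site of $[x_l,y_l]$ where $V\ge V_{y_l}-(2n+1-j)\Lambda$. Let $v_j$ be the minimum of $V$ on $[t_{j-1},t_j]$.

One of the intervals $[t_0,t_n]$ and $[t_n,t_{2n}]$ has at most half the length of $[x_l,y_l]$. Over the $n$ indices $j$ for which $[t_{j-1},t_j]$ lies in that interval, the differences $v_j-v_{j+1}$ add up to at most $\Gamma$. Choose such a $j$ with $v_j-v_{j+1}\le\sqrt\Gamma$. Let $y_{l+1}=t_j$, and let $x_{l+1}$ be a site of $[t_{j-1},t_j]$ where $V=v_j$.

Take $k\in[x_{l+1},y_{l+1}]$ and

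$$
h_{l+1}+\Lambda+\sqrt\Gamma\le\Gamma'\le h_l-(2n+1)\Lambda.\tag{3.4}
$$

We know that $V\le V_{t_j}$ on $[x_l,t_j]$, that $V\ge v_j-\sqrt\Gamma$ on $[k,t_{j+1}]$, and that $V_{t_{j+1}}\ge V_{t_j}+\Lambda-C$. Apply (2.5) at $z'=e^{-\Gamma'}$, with endpoints $x_l$ and $t_{j+1}$. This gives

$$
L_k^-\le CNe^{V_{t_j}-\Gamma'},\qquad 1/L_k^+\le CNe^{\Gamma'-V_{t_j}-\Lambda}.
$$

By (2.6), $z'f_k^-(z')\le CN^{-2}$.

The lengths halve at each step, so the construction stops after at most $C\lambda$ steps. Let $k$ be the last $y_l$. Each step lowers $V_{y_l}$ by at most $(2n+1)\Lambda$, so $V_k\ge V_y-C\mathcal E$. The ranges (3.4) cover $[0,h]$ except for a set of measure at most $C\mathcal E$. Outside these ranges we use $z'f_k^-(z')\le1$. Finally,

$$
Q_k^-(e^{-\Gamma})=Q_k^-(1)+\int_0^\Gamma e^{-\Gamma'}f_k^-(e^{-\Gamma'})\,d\Gamma',
$$

and $Q_k^-(1)\le C$ by (2.1). The lemma follows. ∎

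At scale $\Gamma$, call a site $i$ *heavy* if $s_i\ge1/N$, and a *cut* if $s_i\le N^6z$. At a cut $G_{ii}\le N^6$, so $|Y_i|\le C\lambda$.

**Lemma 4.** *Let $x$ be a cut.*

1. *If $y$ is the first heavy site after $x$, and $y-x\le N$, then $\min_{[x,y]}W\le W_x-\Gamma/2+C\mathcal E$.*
2. *If $y$ is the last heavy site before $x$, and $x-y\le N$, then $\max_{[y,x]}W\ge W_x+\Gamma/2-C\mathcal E$.*

*Proof.* We prove the first statement. The second is its mirror image and uses the other half of (3.2).

If $i\in[x,y]$ and $V\ge V_y-\Gamma+8\lambda-C$ on $[i,y]$, then (3.3) gives

$$
\tfrac12 s_ye^{V_i-V_y}\le s_i\le 2s_ye^{V_i-V_y}.\tag{3.5}
$$

If $V>V_y-\Gamma+8\lambda$ held on all of $[x,y]$, we would get $s_x\ge N^7z/2$, which is false. So there is a last site $x'\in[x,y]$ with $V_{x'}\le V_y-\Gamma+8\lambda$, and (3.5) holds on $[x',y]$.

It follows that $s_{x'}\le CN^8z$, so $|Y_{x'}|\le C\lambda$. Since $\sum_{x\le i<y}s_i\le1$, (3.1) gives $W_{x'}\le W_x+C\lambda$.

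By (3.5), $V\le V_y+\log2$ on $[x',y]$. Hence Lemma 3 applies between $x'$ and the maximum of $V$ on this interval, with $\Gamma-8\lambda\le h\le\Gamma$. For the resulting site $k$, (3.2) gives $W_k-W_{x'}\le-\Gamma/2+C\mathcal E$. ∎

An interval has a *drop* of size $\Gamma$ if it contains $j<k$ with $W_j-W_k\ge\Gamma$. Let $\tau^+(\Gamma)$ be the least $k$ for which $[0,k]$ has such a drop. Define $\tau^-(\Gamma)$ in the same way with $[-k,0]$. Put

$$
X_W(\Gamma)=\max_{0\le k\le\tau^+(\Gamma)\wedge N}W_k-\min_{0\le k\le\tau^-(\Gamma)\wedge N}W_{-k},\qquad R(\Gamma)=\frac{s_0(\Gamma)}{w_0(\Gamma)}.
$$

Since $(\log s_0)'=-1/R$, the next statement is a precise form of (1.7).

**Proposition 2.** *Suppose that $s_0(\Gamma)\ge1/N$. Then*

$$
R(\Gamma)\ge X_W(\Gamma-C\mathcal E)-\Gamma-C\mathcal E.\tag{3.6}
$$

*If in addition $\tau^\pm(3\Gamma)\le N$, then*

$$
R(\Gamma-5\lambda)\le X_W(\Gamma+C\mathcal E)-\Gamma+C\mathcal E.\tag{3.7}
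$$

*Proof.* Let $j_+$ be the first site of $[0,N]$ with $V\le-\Gamma+5\lambda$, or $N$ if there is none. Define $j_-\in[-N,0]$ symmetrically. The interval $I=[j_-,j_+]$ plays the role of the cluster of the origin. Put

$$
S=\sum_{k\in I}s_k,\qquad U=\sum_{k\in I}u_k^2,\qquad \rho=\rho(j_-,j_+).
$$

Then $z\rho\le CN^{-4}$, and (3.3) gives $s_k=s_0u_k^2(1+O(N^{-3}))$ on $I$. Consequently

$$
u_k^2\le CN\ \text{ on }I,\qquad U\le CN^2,\qquad S=s_0U+O(1)\le CN.
$$

Also, $j_\pm$ is a cut unless it equals $\pm N$.

**Lower bound.** By (2.7), $zG_{0k}\ge u_k(w_0-z\rho)$ on $I$. Since $\sum_k(zG_{0k})^2\le w_0$, it follows that $w_0\le1/U+2z\rho$. Hence $R(\Gamma)\ge S-C$. By (3.1),

$$
\max_{[0,j_+]}W-\min_{[j_-,0]}W\le S+\Gamma+C.
$$

So it is enough to show that $W\le\max_{[0,j_+]}W+C\mathcal E$ up to time $\tau^+(\Gamma-C\mathcal E)\wedge N$. The left side is treated symmetrically.

This is clear if $j_+=N$. Otherwise $j_+$ is a cut. Since the origin is heavy, Lemma 4(2) gives

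$$
W_{j_+}\le\max_{[0,j_+]}W-\Gamma/2+C\mathcal E.
$$

Let $y$ be the first heavy site in $[j_+,N]$, or $N$ if there is none. On $[j_+,y]$, (3.1) gives $W\le W_{j_+}+\Gamma/2+C\lambda$, which implies the required bound up to time $y$. If $y$ is heavy, Lemma 4(1) supplies a further fall of $\Gamma/2-C\mathcal E$ below $W_{j_+}$. Then $\tau^+(\Gamma-C\mathcal E)\le y$. This proves (3.6).

**Upper bound.** We first bound $\sum d_i$ over $I$. Define $v_{j_-}=1$ and $v_{i+1}=v_i(1+L_i^-/c_i)$. By (2.3),

$$
L_{i+1}^-v_{i+1}=L_i^-v_i+zu_{i+1}^2v_{i+1}.
$$

Hence $v_{j_+}\le1+\rho(L_{j_-}^-+zUv_{j_+})$. Here $z\rho U\le1/2$ and $L_{j_-}^-\le Cu_{j_-}^2$. With the mirror estimate and (2.4), this gives

$$
2\sum_{j_-\le i<j_+}d_i\le C+\log(1+\rho u_{j_-}^2)+\log(1+\rho u_{j_+}^2).\tag{3.8}
$$

The right side is at most $2\Gamma+C$. By (3.1), $I$ has no drop of size $3\Gamma$. The hypothesis on $\tau^\pm$ then forces $|j_\pm|<N$, so both ends are cuts and $u_{j_\pm}^2\le N^5z$.

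Now the right side of (3.8) is at most $C\lambda$. By (3.1) again, $I$ has no drop of size $\Gamma+C\lambda$, and $W_{j_+}-W_{j_-}\ge S-C\lambda$. Applying Lemma 4 at both ends, we find

$$
X_W(\Gamma+C\mathcal E)\ge\max_{[0,j_+]}W-\min_{[j_-,0]}W\ge S+\Gamma-C\mathcal E.
$$

Finally, (2.4) and (2.5) at the energy $N^5z$ give $1/w_0(\Gamma-5\lambda)\le U+C$. Monotonicity of $w_0$ gives $s_0(\Gamma-5\lambda)\le s_0(\Gamma)+5\lambda\, w_0(\Gamma-5\lambda)$. Together these show that $R(\Gamma-5\lambda)\le S+C\lambda$, and (3.7) follows. ∎

## 4. Critical Exponents

Proposition 2 suggests replacing $W$ by a Brownian motion and computing the moments of $s_0$ by the Feynman–Kac formula. This leads to the confluent Heun equation

$$
x(1+x)H''+\big(p+(1-\theta)x-x^2\big)H'+(\theta x-p)H=0.\tag{4.1}
$$

For $p>0$ and real $\theta$, it has a unique solution which is analytic at $0$ and has $H(0)=1$. Call $\theta$ *admissible* for $p$ if this solution is positive on $[0,\infty)$. Define

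$$
\theta(p)=\sup\{\theta:\theta\text{ is admissible for }p\}.
$$

**Theorem 2.** *Let $(J_i,\bar g_i)$ be i.i.d., with $\log J_0$ and $\bar g_0$ bounded. Assume that $\bar g_0+\log J_0$ has mean zero and variance $\sigma^2>0$. Consider continuum layers with $g_i=\bar g_i+\delta$. Then, for every $p>0$,*

$$
\mathbb Em_0^{2p}=\delta^{\theta(p)+o(1)}\quad\text{as }\delta\downarrow0,
$$

*and at $\delta=0$,*

$$
\mathbb Es_0(\Gamma)^p=\Gamma^{-\theta(p)+o(1)}\quad\text{as }\Gamma\to\infty .
$$

*The function $\theta$ is concave, and $\sqrt p\le\theta(p)\le(1+p)/2$. The exponent of the mean magnetization satisfies*

$$
0.72\le\theta(1/2)\le0.75 .
$$

**Remark 1.** The bounds give $\theta(1)=1$. This agrees with Theorem 1, whose proof used no Brownian approximation. They also show that $\theta(1)/2<\theta(1/2)<\theta(1)$. So the magnetization is neither spread evenly nor carried by a sparse set of fully magnetized layers.

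We need one Brownian computation for the proof. Let $B$ be a two-sided Brownian motion of variance $\sigma^2$. Define $X(\Gamma)$ from $B$ as $X_W(\Gamma)$ was defined from $W$, but without the truncation at $N$. Rising stretches of this kind were studied in [13, 10, 1].

The pairs (level, depth) of the excursions of $B$ below its running maximum form a Poisson process of intensity $dx\,dh/h^2$ [15, Chapter XII]. The maximum before the first drop of size $\Gamma$ is the lowest level with depth at least $\Gamma$. It is therefore exponential with mean $\Gamma$. As $\Gamma$ grows, it jumps at rate $1/\Gamma$, by an independent exponential amount of mean $\Gamma$.

The process $X$ is the sum of two independent copies of this maximum. So $y_t=e^{-t}X(e^t)$ is a stationary Markov process, with marginal density $ye^{-y}$ and generator

$$
-yf'(y)+2\int_0^\infty\big(f(y+v)-f(y)\big)e^{-v}\,dv.
$$

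With the convention $1/0=\infty$, put

$$
Z_{p,b}(t)=\mathbb E\exp\Big(-p\int_0^t\frac{ds}{(y_s-b)_+}\Big).
$$

**Lemma 5.** *The function $\theta$ has the properties stated in Theorem 2. Given $p,\kappa>0$, every $(p',b)$ close enough to $(p,1)$ satisfies $|t^{-1}\log Z_{p',b}(t)+\theta(p)|\le\kappa$ for all large $t$.*

*Proof.* Put $f=H-H'$. Equation (4.1) becomes

$$
-(1+x)f'+2(H-f)-pf/x=-\theta f,\qquad f(0)=0,\quad f'(0)=\frac2{1+p}.\tag{4.2}
$$

At a zero $x>0$ of $f$ we have $(1+x)f'=2H$, and $f$ and $H$ cannot vanish together. So $f$ is positive for $x>0$ up to and including the first zero of $H$. Before that zero, $\omega=f/H$ solves

$$
(1+x)\omega'=(1-\omega)\big(2-(1+x)\omega\big)+(\theta-p/x)\omega.\tag{4.3}
$$

Thus $\theta$ is admissible exactly when $\omega$ does not blow up.

**Step 1: lower bounds on $\theta(p)$.** Substitute $x/(x+a)$, with $a>0$, for $\omega$ in (4.3). The left side minus the right side is $(x+a)^{-2}$ times

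$$
(a-\theta)x^2+(p-a\theta)x+a(1+p-2a).
$$

If this polynomial is positive on $[0,\infty)$, then $\omega$ starts below $x/(x+a)$ and cannot cross it, so $\theta$ is admissible. This applies when $0<\theta<a<\sqrt p$. It also applies to $p=1/2$, $\theta=0.72$, $a=0.735$. There the polynomial is $0.015x^2-0.0292x+0.02205$, which has negative discriminant.

**Step 2: admissible solutions.** Let $\theta>0$ be admissible. If $x>\max(1,p/\theta)$ and $\omega\ge1$, then (4.3) gives $\omega'>(\omega-1)^2$, which forces a blow-up. So $\omega<1$ for large $x$. Moreover $\chi=(1+x)\omega$ satisfies $\chi'\ge2-2\chi$ for large $x$, so $\omega\ge c/x$ there.

It follows that $e^{-x}H=\exp(-\int_0^x\omega)$ tends to $0$. Using this and (4.2), which shows that $f$ is eventually increasing, we obtain

$$
H(x)=\int_0^\infty f(x+v)e^{-v}dv,\qquad |f'|\le C(1+1/x)f,\qquad(1+1/x)f\ge c.\tag{4.4}
$$

For $p=\theta=1$ the solution of (4.3) is $x/(1+x)$. In general write $\omega=e^{\phi}x/(1+x)$. Then

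$$
(1+x)\phi'=\frac{2(1+x)}x(e^{-\phi}-1)+x(e^\phi-1)+\theta-1+\frac{1-p}x .
$$

Since $e^{\pm\phi}-1\ge\pm\phi$, this implies

$$
\big(x^2(1+x)e^{-x}\phi\big)'\ge e^{-x}\big((\theta-1)x^2+(1-p)x\big).
$$

The function $\phi$ is bounded near $0$ and is $O(\log x)$ at infinity. Integration gives $0\ge2(\theta-1)+1-p$. Hence $\theta(p)\le(1+p)/2$.

**Step 3: an upper bound on $Z$.** Let $\mathcal L_b$ be the generator of $x_t=y_t-b$, and keep $\theta>0$ admissible for $p$. By (4.2) and (4.4),

$$
\mathcal L_bf-p'f/x=-\theta f+(1-b)f'+(p-p')f/x.\tag{4.5}
$$

If $p'\ge p+\kappa$ and $b$ is close to $1$, then by (4.4) the right side is at most $-(\theta-\kappa)f-c\kappa$. Apply Dynkin's formula up to the exit time from $[1/n,n]$, use $f\ge0$, and let $n\to\infty$. For $x>0$ this gives

$$
c\kappa\int_0^\infty e^{(\theta-\kappa)t}\,\mathbb E_x\exp\Big(-p'\int_0^t\frac{ds}{(x_s)_+}\Big)dt\le f(x).
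$$

The expectation decreases in $t$, so it is at most $Cf(x)e^{-(\theta-\kappa)t}$ for $t\ge1$. Integrate over $y_0\le t^2$ and use $\int_0^\infty fe^{-x}dx=1$. We get

$$
Z_{p',b}(t)\le Ct^2e^{-(\theta-\kappa)t}+\mathbb P(y_0>t^2).
$$

**Step 4: a lower bound on $Z$.** Suppose that $\theta$ is not admissible for $p$, and let $x^*$ be the first zero of $H$. Set $f=0$ beyond $x^*$, and kill $x_t$ when it leaves $(0,x^*]$. On this interval the first identity in (4.4) holds, and hence so does (4.5). Also $|f'|\le Cf/x$ there.

If $p'\le p-\kappa$ and $b$ is close to $1$, the right side of (4.5) is at least $-\theta f$. Since $f$ is bounded, Dynkin's formula gives $Z_{p',b}(t)\ge ce^{-\theta t}$.

**Step 5: continuity.** Let $\vartheta(p)=\liminf_{t\to\infty}(-t^{-1}\log Z_{p,1}(t))$. It is concave by Hölder's inequality. Steps 3 and 4 give $\theta(p_1)\le\vartheta(p)\le\theta(p_2)$ whenever $p_1<p<p_2$. So $\vartheta$ is finite, hence continuous, and it equals $\theta$. The last assertion of the lemma now follows from Steps 3 and 4, applied at $p_1$ and $p_2$ close to $p$. ∎

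*Proof of Theorem 2.* Let $0\le\delta\le1$. For large $T$ put

$$
N=\lceil e^{(\log T)^2}\rceil,\qquad\lambda=\log N,\qquad\Gamma_0=\lambda^5 .
$$

Call a quantity *negligible* if it is $O(T^{-a})$ for every $a$.

By the Komlós–Major–Tusnády theorem [8], the centred walk can be coupled with $B$ so that

$$
\mathbb P\Big(\max_{|k|\le n}|W_k-\delta k-B_k|>C\log n+x\Big)\le Ce^{-cx}.
$$

The Brownian drop times satisfy $\mathbb P(\tau_B^\pm(\Gamma)>x\Gamma^2)\le Ce^{-cx}$. Hence, outside an event of negligible probability,

$$
|W_{\lfloor t\rfloor}-\delta t-B_t|\le C\lambda\quad(|t|\le2N),\qquad\tau_B^\pm(\Gamma)\le\lambda\Gamma^2\quad(1\le\Gamma\le4T).\tag{4.6}
$$

For small $\epsilon$ of either sign, define

$$
I_\epsilon(T)=\int_{\Gamma_0}^T\frac{d\Gamma}{\big(X((1+\epsilon)\Gamma)-(1-\epsilon)\Gamma\big)_+}.
$$

By stationarity of $y_t$, we have $\mathbb Ee^{-pI_\epsilon(T)}=Z_{p',b}(\log(T/\Gamma_0))$ with $p'=p/(1+\epsilon)$ and $b=(1-\epsilon)/(1+\epsilon)$. Fix $\kappa>0$. By Lemma 5, for small $|\epsilon|$ and large $T$,

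$$
T^{-\theta(p)-\kappa}\le\mathbb Ee^{-pI_\epsilon(T)}\le T^{-\theta(p)+\kappa}.\tag{4.7}
$$

Below, $\epsilon>0$ is small and fixed.

**Step 1: an upper bound when $\delta\le T^{-1-\kappa}$.** Assume (4.6), and let $\Gamma_0\le\Gamma\le T/2$. Up to the times $\tau_B^\pm(4\Gamma)$, the paths $W$ and $B$ differ by at most $C\lambda+C\delta\lambda\Gamma^2=o(\Gamma)$. If $s_0(T)\ge1/N$, then (3.7) applies at scale $\Gamma+5\lambda$ and gives

$$
R(\Gamma)\le X((1+\epsilon)\Gamma)-(1-\epsilon)\Gamma .
$$

Integrating $(\log s_0)'=-1/R$, we find that in every case $s_0(T)\le Ce^{-I_\epsilon(T/2)}+1/N$. Therefore

$$
\mathbb Es_0(T)^p\le CT^{-\theta(p)+\kappa}.\tag{4.8}
$$

**Step 2: a lower bound, uniformly in $\delta$.** We first need a site at which to start (3.6). Let $\mathcal A$ be the event that $B$ first reaches $3\Gamma_0$ at a time $t_0\le\Gamma_0^2$, before any drop of size $\epsilon\Gamma_0$. By scaling, its probability is a positive constant depending on $\epsilon$.

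Let $\tilde X$ and $\tilde I$ be built from $B$ with the piece $[0,t_0]$ removed. They have the same laws as $X$ and $I$, and they are independent of $\mathcal A$. We may assume the second bound of (4.6) for this path too.

On $\mathcal A$ and (4.6), we have $W_{\lfloor t_0\rfloor}\ge2\Gamma_0$. By (3.1), some $i\in[0,t_0]$ has $s_i(\Gamma_0)\ge\Gamma_0^{-2}$. Take this $i$ as the origin in Proposition 2.

Restoring the removed piece enlarges drops by at most $\epsilon\Gamma_0$. The drift $\delta\ge0$ only reduces drops and enlarges rises. So (3.6) gives

$$
\frac{s_i(\Gamma)}{w_i(\Gamma)}\ge\tilde X((1-2\epsilon)\Gamma)-(1+2\epsilon)\Gamma
$$

for $\Gamma\in[\Gamma_0,T]$, as long as $s_i(\Gamma)\ge1/N$. By continuity, $s_i(T)\ge\Gamma_0^{-2}e^{-\tilde I_{-2\epsilon}(T)}$ whenever the right side exceeds $1/N$.

Sum over $0\le i\le\Gamma_0^2$ and use stationarity. Up to a negligible error,

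$$
(\Gamma_0^2+1)\,\mathbb Es_0(T)^p\ge\mathbb P(\mathcal A)\,\Gamma_0^{-2p}\,\mathbb Ee^{-pI_{-2\epsilon}(T)}.
$$

Since $\Gamma_0=T^{o(1)}$, (4.7) gives, for large $T$,

$$
\mathbb Es_0(T)^p\ge T^{-\theta(p)-2\kappa}.\tag{4.9}
$$

Together, (4.8) and (4.9) prove the statement at $\delta=0$.

**Step 3: the scales beyond $1/\delta$.** Let $\delta>0$ be small and $T\ge\delta^{-1-\kappa}$. By Hoeffding's lemma, $e^{-c\delta W_k}$ is a supermartingale. So $[0,N]$ has a drop of size $T/2$ with probability at most $Ne^{-c\delta T/2}$. Also $\mathbb P(W_N<\delta N/2)\le e^{-c\delta^2N}$. Both probabilities are negligible, uniformly in $\delta$.

Outside these events, either $s_0(T)<1/N$, or (3.6) gives $R(T)\ge\delta N/2-2T\ge\sqrt N$. In both cases $w_0(T)\le CN^{-1/2}$. Thus $\mathbb Ew_0(T)$ is negligible. Integrating over $T$, we obtain

$$
\mathbb E\big[s_0(\delta^{-1-\kappa})-m_0^2\big]=O(\delta^a)\quad\text{for every }a.
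$$

The variable in brackets is nonnegative and bounded, so its $p$-th moment is also $O(\delta^a)$ for every $a$. By (4.9),

$$
\mathbb Em_0^{2p}\ge c\,\delta^{(1+\kappa)(\theta(p)+2\kappa)}.
$$

In the other direction, $m_0^2\le s_0(T)$ for every $T$, and we apply (4.8) with $T=\delta^{-1/(1+\kappa)}$. Letting $\kappa\to0$ completes the proof. ∎

The predicted relation between energy and length does hold, in the following form.

**Corollary 1.** *At $\delta=0$, the integrated density of states $\mathcal N(z)=\operatorname{tr}\mathbf 1_{[0,z]}(M)$ satisfies*

$$
\mathcal N(z)=(\log 1/z)^{-2+o(1)}\quad\text{as }z\downarrow0.
$$

*Proof.* The function $\bar w=\mathbb Ew_0$ is decreasing. By Theorems 1 and 2, $\int_\Gamma^\infty\bar w=\Gamma^{-1+o(1)}$. Comparison with the integrals over $[\Gamma/2,\Gamma]$ and $[\Gamma,\Gamma^{1+\kappa}]$ gives $\bar w(\Gamma)=\Gamma^{-2+o(1)}$. Since $\bar w(\Gamma)=\int z(z+x)^{-1}d\mathcal N(x)$ with $z=e^{-\Gamma}$, we have $\bar w(2\Gamma)-z\le\mathcal N(z)\le2\bar w(\Gamma)$. ∎

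This is the singularity found by Dyson [3] for a chain with independent coefficients; see [9] for general laws. Here it is produced by the constraint (1.2).

## 5. Remarks and Extensions

### 5.1 Lattice Layers

The failure of the exponent $(3-\sqrt5)/2$ does not depend on removing the cutoff, or on independence.

**Theorem 3.** *Let $\Phi$ be as in (1.3). Let $(J_i,\bar g_i)$ be stationary and ergodic with values in $[K^{-1},K]^2$, and put $g_i=\beta\bar g_i$. Then $\mathbb Em_0^2$ is a locally Lipschitz function of $\beta>0$. It vanishes for small $\beta$ and is positive for large $\beta$. Consequently, near any boundary point $\beta_c$ of the ordered phase,*

$$
\mathbb Em_0\le C|\beta-\beta_c|^{1/2}.
$$

*Proof.* By Theorem 1, the Lipschitz property follows from that of $\operatorname{tr}h(M)$. For two values $\beta,\beta'$ in a compact subset of $(0,\infty)$,

$$
\operatorname{tr}h(M)-\operatorname{tr}h(M')=\int_0^\infty(1-\varrho(z))\operatorname{tr}(GDG')\,dz.
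$$

Choose $z_0>0$ such that $|1-\varrho(z)|\le Cz\le1/2$ for $z\le z_0$. The Cauchy–Schwarz inequality for the trace gives the two bounds

$$
|\operatorname{tr}(GDG')|\le z^{-1}\operatorname{tr}(DGDG')^{1/2},\qquad|\operatorname{tr}(GDG')|\le z^{-2}(\operatorname{tr}D^2)^{1/2}.
$$

Use the first for $z\le z_0$ and the second for $z>z_0$. By (2.8), the integral is $O(|\beta-\beta'|)$.

For $\beta\ge1$, (2.9) bounds $M$ uniformly. Since $h$ is bounded on bounded subsets of $[0,\infty)$, Theorem 1 shows that $\mathbb Em_0^2>0$ for large $\beta$.

For small $\beta$, Jensen's inequality gives $\Phi(r_i)\le g_i$, which forces $r_i\ge3K$. Then $Mm=0$ implies $\sup m_i\le\frac23\sup m_i$, so $m=0$. The last claim follows from $\mathbb Em_0\le(\mathbb Em_0^2)^{1/2}$. ∎

### 5.2 Remaining Questions

For lattice layers we have proved only the inequality of Theorem 3. We expect the exponents $\theta(p)$ there too, for nondegenerate i.i.d. layers. The increments of the relevant walk then contain the term $-h(M)_{kk}$, and a Brownian approximation for their sums is missing.

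Our results concern infinitely many spin components, which is the setting where the prediction was derived. The Heisenberg model itself, with three components, remains open.
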